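\documentclass[12pt,oneside]{amsart}

\usepackage{amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[The capacity of Berezovik's polytopes]{A short computation of the capacity of Berezovik's self-polar polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berezovik constructed symplectically self-polar polytopes in $\mathbb{R}^{2n}$ whose Ekeland--Hofer--Zehnder capacity equals $2+1/n$. We give an elementary proof of this theorem, using only the description of the capacity as the least action of a closed characteristic. We show that one step of the construction changes the capacity from $c$ to $3-1/(c-1)$, which also answers a question of Berezovik.
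\end{abstract}

\maketitle

\section{Introduction}

Let $\omega$ denote the standard symplectic form on $\mathbb{R}^{2n}$. A convex body $X\subset\mathbb{R}^{2n}$ containing the origin as an interior point is \emph{symplectically self-polar} if it coincides with
\[
X^\omega=\{y\in\mathbb{R}^{2n}\ |\ \omega(x,y)\le 1 \text{ for all } x\in X\}.
\]
Since $(X^\omega)^\omega=-X$, this forces $X=-X$.

Berezovik and Karasev~\cite{BK} introduced these bodies in connection with Mahler's conjecture. From an estimate of Akopyan and Karasev~\cite{AK}, which refines one of Gluskin and Ostrover~\cite{GO}, they deduced that the Ekeland--Hofer--Zehnder capacity of such a body satisfies
\begin{equation}\label{eq:AK}
c_{EHZ}(X)\ge 2+\frac1n .
\end{equation}
Berezovik~\cite{B} then showed that this bound is attained. He defined a suspension $X\mapsto P\ltimes_\omega X$, which raises the dimension by two, and iterated it starting from a hexagon $P$. The resulting bodies are denoted by $P^{\ltimes n}$ (Section~\ref{sec:suspension}).

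\begin{theorem}[Berezovik, {\cite[Theorem 1.2]{B}}]\label{thm:main}
For every $n\ge1$ the body $P^{\ltimes n}\subset\mathbb{R}^{2n}$ is a symplectically self-polar polytope, and
\[
c_{EHZ}(P^{\ltimes n})=2+\frac1n .
\]
\end{theorem}

The proof in~\cite{B} rests on two substantial results. For the upper bound, the vertices of $P^{\ltimes n}$ are determined and a special family of them is inserted into Haim-Kislev's formula for the capacity of a polytope~\cite{HK}. The lower bound is~\eqref{eq:AK}, whose proof combines Clarke's dual action principle~\cite{C}, a symmetrization of the minimizer, and Sch\"affer's estimate for the girth of a normed space~\cite{S}.

We use neither result, and we do not need the vertices. Both bounds come from the following recursion (Section~\ref{sec:capacity}).

\begin{theorem}\label{thm:recursion}
Let $X$ be a symplectically self-polar convex body with $c=c_{EHZ}(X)>2$. Then
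\[
c_{EHZ}(P\ltimes_\omega X)=3-\frac{1}{c-1}.
\]
\end{theorem}

The idea is that the self-polarity of the suspension comes from a one-line inequality, and that this inequality is an equality along every characteristic. It follows that a closed characteristic projects to the boundary of a hexagon of area $3-2r-r^2$ and to a closed characteristic of $rX$, for some constant $r$. It remains to minimize the quadratic polynomial $3-2r-r^2+cr^2$.

For polytopes, the inequality ``$\le$'' in Theorem~\ref{thm:recursion} was derived from Haim-Kislev's formula in~\cite[Theorem 3.9]{B}, and the opposite inequality was left open. The closest precedent for our method is the dynamical proof of the formula of Haim-Kislev and Ostrover for symplectic $p$-products~\cite[Proposition 1.5]{HKO}, in which a characteristic is likewise projected to two factors. That formula does not cover the suspension, because our hexagons change shape with $r$.

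\section{Self-polarity of the suspension}\label{sec:suspension}

Throughout, $X$ is a symplectically self-polar convex body and $\|\cdot\|=\|\cdot\|_X$ is the norm with unit ball $X$. Self-polarity means that $\|z\|=\max_{x\in X}\omega(x,z)$. In particular,
\begin{equation}\label{eq:norm}
\omega(z,z')\le\|z\|\,\|z'\| .
\end{equation}

\begin{definition}[\cite{B}]
Let $P=\conv\{\pm(1,1),\pm(1,0),\pm(0,1)\}$ and $e=(1,1)$. For $X\subset\mathbb{R}^{2n}$ put
\[
P\ltimes_\omega X=\{(u,z)\in P\times\mathbb{R}^{2n}\ |\ |\omega(e,u)|+\|z\|\le1\},
\]
a convex body in the symplectic product $\mathbb{R}^2\times\mathbb{R}^{2n}$. Put $P^{\ltimes1}=P$ and $P^{\ltimes (n+1)}=P\ltimes_\omega P^{\ltimes n}$.
\end{definition}

For $u=(u_1,u_2)$ we use from now on the coordinates $q=(u_1+u_2)/2$ and $p=u_2-u_1$. They are symplectic, $\omega(e,u)=p$, and $P=\{|q|\le1-|p|/2,\ |p|\le1\}$. So the suspension $Y=P\ltimes_\omega X$ is
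\begin{equation}\label{eq:Y}
Y=\left\{(q,p,z)\ \middle|\ |q|\le 1-\tfrac{|p|}{2},\quad \|z\|\le 1-|p|\right\}.
\end{equation}
It is a polytope whenever $X$ is. In this section we allow $X=\mathbb{R}^0$, in which case $Y=P$.

The next lemma is~\cite[Theorem 2.3]{B}. In these coordinates the argument given there takes a few lines.

\begin{lemma}\label{lem:polar}
The body $Y$ is symplectically self-polar.
\end{lemma}

\begin{proof}
Let $v=(q,p,z)$ and $v'=(q',p',z')$ lie in $Y$. Bounding each of the three terms by means of~\eqref{eq:norm} and~\eqref{eq:Y}, we get
\begin{equation}\label{eq:key}
\begin{aligned}
\omega(v,v')&=qp'-pq'+\omega(z,z')\\
&\le\left(1-\tfrac{|p|}2\right)|p'|+|p|\left(1-\tfrac{|p'|}2\right)+(1-|p|)(1-|p'|)=1 .
\end{aligned}
\end{equation}
Hence $Y\subseteq Y^\omega$. Conversely, $Y$ contains the four points $(\pm\frac12,\pm1,0)$ and the points $(\pm1,0,x)$ with $x\in X$. Pairing them with a point $(q,p,z)\in Y^\omega$ gives $|q|+|p|/2\le1$ and $|p|+\|z\|\le1$, so this point lies in $Y$.
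\end{proof}

\section{Capacity of the suspension}\label{sec:capacity}

A (generalized) \emph{closed characteristic} of a convex body $K$ is a nonconstant Lipschitz loop $\gamma$ in $\partial K$ such that, for almost every $t$, the linear function $\omega(\cdot,\dot\gamma(t))$ attains its maximum over $K$ at $\gamma(t)$. This is the usual condition $\dot\gamma\in JN_K(\gamma)$, where $N_K$ is the outer normal cone. The \emph{action} of a loop is $A(\gamma)=\frac12\int\omega(\gamma,\dot\gamma)\,dt$. We need only the standard description
\begin{equation}\label{eq:def}
c_{EHZ}(K)=\min\{A(\gamma)\ |\ \gamma\text{ is a closed characteristic of }K\},
\end{equation}
which often serves as the definition; see~\cite[Proposition 2.7]{AO} and~\cite[Section 2.2]{HK}. In the plane it gives $c_{EHZ}(K)=\area K$.

If $K$ is symplectically self-polar, the condition on the velocity reads $\omega(\gamma,\dot\gamma)=\|\dot\gamma\|_K$. So, after parametrization by $\|\cdot\|_K$-arc length, the closed characteristics are exactly the Lipschitz loops satisfying
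\begin{equation}\label{eq:char}
\gamma\in K,\qquad \dot\gamma\in K,\qquad \omega(\gamma,\dot\gamma)=1\qquad\text{almost everywhere.}
\end{equation}
Their period is $2A(\gamma)$.

By~\eqref{eq:Y}, the fiber of $Y$ over a point $z$ of norm $r\in[0,1]$ is
\[
H_r=\left\{(q,p)\ \middle|\ |q|\le1-\tfrac{|p|}2,\quad |p|\le1-r\right\},\qquad \area H_r=3-2r-r^2 .
\]
For $r<1$ this is a hexagon with four slanted sides and two horizontal sides, each of the latter of length $1+r$. For $r=1$ it is a segment of the line $p=0$.

\begin{lemma}\label{lem:split}
Let $\gamma=(u,z)$, where $u=(q,p)$, be a closed characteristic of $Y$. Then $\|z\|$ is a constant $r\in[0,1]$, and
\[
A(u)\ge\area H_r,\qquad A(z)\ge r^2c_{EHZ}(X).
\]
\end{lemma}

\begin{proof}
Parametrize $\gamma$ as in~\eqref{eq:char}. Then~\eqref{eq:key} is an equality for $v=\gamma$ and $v'=\dot\gamma$, so each term attains its bound. In particular, almost everywhere
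\begin{align}
q\dot p&=\left(1-\tfrac{|p|}2\right)|\dot p|,\label{eq:first}\\
\omega(z,\dot z)&=\|z\|\,\|\dot z\|=(1-|p|)(1-|\dot p|).\label{eq:second}
\end{align}

\emph{The norm of $z$.} Fix a time $t$ at which~\eqref{eq:second} holds and both $z$ and the Lipschitz function $r=\|z\|$ are differentiable. If $\dot z(t)=0$, then clearly $\dot r(t)=0$. Otherwise consider the function
\[
s\mapsto r(s)\,\|\dot z(t)\|-\omega(z(s),\dot z(t)).
\]
It is nonnegative by~\eqref{eq:norm} and vanishes at $s=t$. Hence its derivative at $t$, which equals $\dot r(t)\|\dot z(t)\|$, is zero, and again $\dot r(t)=0$. So $r$ is constant, and $u$ is a loop in $H_r$.

\emph{The loop $u$.} Where $\dot p\ne0$, equation~\eqref{eq:first} gives $|q|=1-|p|/2$. Where $\dot p=0$, equation~\eqref{eq:second} gives $1-|p|=r\|\dot z\|\le r$, so $|p|=1-r$. Thus $u$ lies on $\partial H_r$ at almost every time, and by continuity at every time. If $r=1$, then $p\equiv0$ and $A(u)=0=\area H_1$. If $r<1$, then $A(u)=k\area H_r$, where $k\in\mathbb{Z}$ is the winding number of $u$ about the origin. Since $\omega(u,\dot u)=1-r\|\dot z\|>0$, we have $k\ge1$.

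\emph{The loop $z$.} We may assume $r>0$. There is a time interval on which $p\equiv1-r$: this is trivial for $r=1$, and for $r<1$ the loop $u$ has to cross the top side of $H_r$. On this interval~\eqref{eq:second} gives $\|\dot z\|=1$, so $z$ is not constant. The loop $\zeta=z/r$ lies on $\partial X$ and satisfies $\omega(\zeta,\dot\zeta)=\|\dot\zeta\|$ by~\eqref{eq:second}. It is therefore a closed characteristic of $X$, and $A(z)=r^2A(\zeta)\ge r^2c_{EHZ}(X)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:recursion}]
By Lemma~\ref{lem:split}, every closed characteristic $\gamma=(u,z)$ of $Y$ satisfies
\begin{equation}\label{eq:lower}
A(\gamma)=A(u)+A(z)\ge 3-2r+(c-1)r^2\ge 3-\frac1{c-1},
\end{equation}
since the quadratic polynomial is smallest at $r=1/(c-1)$.

To attain this bound, take $r=1/(c-1)$, which lies in $(0,1)$. Let $\zeta$ be a closed characteristic of $X$ of action $c$, parametrized as in~\eqref{eq:char}. The loop $\tau\mapsto r\zeta(\tau/r)$ has period $2cr=2(1+r)$, which is the total length of the horizontal sides of $H_r$. Let $u$ go once counterclockwise around $\partial H_r$, and define $\gamma=(u,z)$ as follows.
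\begin{itemize}
\item On a slanted side $z$ is at rest and $\dot\gamma=(-\frac12\sgn p,\ \sgn q,\ 0)$. Here $\omega(\gamma,\dot\gamma)=|q|+|p|/2=1$.
\item On a horizontal side $z$ advances along $r\zeta(\tau/r)$ and $\dot\gamma=(-\sgn p,\ 0,\ \dot\zeta)$. Here $\omega(\gamma,\dot\gamma)=|p|+r=1$.
\end{itemize}
During this motion $z$ completes exactly one period, so $\gamma$ closes up. Both $\gamma$ and $\dot\gamma$ lie in $Y$ by~\eqref{eq:Y}, so $\gamma$ is a closed characteristic by~\eqref{eq:char}. Its action is $\area H_r+cr^2$, which gives equality in~\eqref{eq:lower}. Now apply~\eqref{eq:def}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Starting from $X=\mathbb{R}^0$ and applying Lemma~\ref{lem:polar} repeatedly, we see that every $P^{\ltimes n}$ is a symplectically self-polar polytope. We have $c_{EHZ}(P)=\area P=3$. If $c_{EHZ}(P^{\ltimes n})=2+1/n$, then Theorem~\ref{thm:recursion} applies and gives
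\[
c_{EHZ}(P^{\ltimes(n+1)})=3-\frac{n}{n+1}=2+\frac1{n+1}.\qedhere
\]
\end{proof}

\begin{remark}
In this induction the hypothesis $c>2$ is supplied by the previous step, so~\eqref{eq:AK} has not been used. By~\eqref{eq:AK}, however, the hypothesis holds for every symplectically self-polar body. Hence the inequality of~\cite[Theorem 3.9]{B} is never strict, and the answer to~\cite[Question 3.10]{B} is negative.
\end{remark}

\end{document}
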